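# Spontaneous circulation and universal Barnett tilt in spinor dipolar quantum droplets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vortex droplets of a spinor dipolar Bose-Einstein condensate were recently found numerically, as metastable states above a nonrotating torus. We prove, within the same extended Gross-Pitaevskii model, that this ordering reverses in large droplets, for every spin $F$ and every dipolar strength that allows self-binding. The droplet with vorticity $\ell=F$ has the lowest energy among axisymmetric states. Every unconstrained ground state carries a circulating current, which is tied to the spin by an exact sum rule. Near the axis of a droplet with vorticity $\ell$, the Barnett polarization tends to the universal value $\min\{1,2\ell/(2F-1)\}$. We also prove that vortex droplets exist for all $\ell$, and obtain a positive lower bound on the net magnetization of rings with large $\ell$.

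---

Quantum fluctuations can turn an attractive Bose gas into a self-bound liquid [1,2]. If the atoms are magnetic and the external field is weak enough, their spins are free to choose the texture of least magnetostatic energy. Li and Saito found numerically that the resulting droplet is a torus with circulating spins and no mass current [3].

Yan, Li, and Saito then placed a quantized vortex in this torus [4]. For spin $F=1$ and vorticity $\ell=1$, they obtained a robust droplet with an axial spin of about $0.04$ per atom, which they attributed to the Barnett effect. Their evidence consists of simulations and a Gaussian variational ansatz, and their vortex droplet is metastable, with the nonrotating torus as the ground state. This leaves open how strong the Barnett effect can be, and whether the circulation has to be imposed at all.

Related systems do not settle these questions. Spontaneous circulation was found numerically in a trapped spin-1 dipolar condensate, within a window of parameters [5]. For large classical ferromagnetic drops, on the other hand, the planar flux-closure texture was expected to be optimal outside a small core [6]. Rigorous existence results for dipolar droplets concern spins frozen in one direction [7].

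In this Letter we show that a sufficiently large spinor dipolar droplet circulates in its ground state. We determine the leading energy cost and the axial polarization for every $F$ and $\ell$. We assume neither an ansatz nor full spin polarization. All proofs are in the Appendix.

We use the model of Refs. [3,4] at zero field, for integer $F\ge1$. Let $\rho=\psi^\dagger\psi$, $\mathbf f=\psi^\dagger\mathbf S\psi$, and $\mathbf m=\mathbf f/F=\rho\mathbf n$, so that $|\mathbf n|\le1$. The extended Gross-Pitaevskii equation (eGPE) has the energy

$$
E=\int\Big[\frac{\hbar^2}{2M}|\nabla\psi|^2+\frac{g_s}{2}\rho^2+\frac{g_s\varepsilon_{\rm dd}}{2}\big(3|Q\mathbf m|^2-|\mathbf m|^2\big)+\frac{64g_sa_s^{3/2}\chi}{15\sqrt\pi}\rho^{5/2}\Big].\tag{1}
$$

Here $g_s=4\pi\hbar^2a_s/M>0$, $\varepsilon_{\rm dd}$ is the relative dipolar strength, and $\chi(\varepsilon_{\rm dd})>0$ is the Lee-Huang-Yang factor. The operator $Q$ projects onto gradient fields and has Fourier symbol $\mathbf k\mathbf k^{T}/k^2$. The energy is positive if $\varepsilon_{\rm dd}\le1$, so we fix any $\varepsilon_{\rm dd}>1$.

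Write $\psi=u\zeta$, with $u=\sqrt\rho$ and $|\zeta|=1$. In units of the bulk density and healing length (see Appendix), Eq. (1) becomes

$$
E=-\frac N2+E_{\rm den}+E_{\rm tex},\tag{2}
$$

$$
E_{\rm den}=\frac12\int\big[|\nabla u|^2+w(u)^2\big],\qquad
E_{\rm tex}=\frac12\int\big[\rho|\nabla\zeta|^2+\lambda\rho^2(1-|\mathbf n|^2)+3\lambda|Q\mathbf m|^2\big],
$$

where $N=\int\rho$, $w(u)=u|1-u|\sqrt{1+2u}$, and $\lambda=3\varepsilon_{\rm dd}/(\varepsilon_{\rm dd}-1)$. We define the radius $R$ by $N=4\pi R^3/3$. The surface tension is $\sigma=\int_0^1w=3(1+\sqrt3)/35$.

A state of vorticity $\ell$ has the form

$$
\psi=e^{i(\ell-S_z)\phi}\,u(r,z)\,\zeta_0(r,z)\tag{3}
$$

in cylindrical coordinates, with arbitrary $u$ and $\zeta_0$. It satisfies $\langle L_z\rangle+\langle f_z\rangle=\ell N$, where $\langle f_z\rangle=\int f_z$. By time reversal we may take $\ell\ge0$. Let $E_\ell(N)$ be the infimum of $E$ over these states, and $E_{\rm gs}(N)$ the infimum over all states.

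We begin with existence.

**Result 1.** *There is an absolute constant $N_*$ such that $E_\ell(N)\le-N/8$ for $N\ge N_*\sqrt{\ell^2+F/2}$. Whenever $E_\ell(N)<0$, it is attained by stationary solutions of the eGPE. The set of these minimizers is orbitally stable under perturbations of the form (3). For $\ell\ge1$, each minimizer satisfies*

$$
\int \frac{f_z}{r^2}\in(0,\infty].\tag{4}
$$

*Whenever $E_{\rm gs}(N)<0$, it is also attained, and the set of ground states is orbitally stable under all perturbations.*

Orbital stability means that a state initially close to the set in the $H^1$ norm stays close for all time. We call the minimizers of $E_\ell$ the $\ell$-droplets. Equation (4) says that their spin, weighted by the angular velocity $\ell/r^2$, points along the rotation.

We now turn to the main result, which orders these droplets by energy.

**Result 2.** *For fixed $\ell$ and $N\to\infty$,*

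$$
E_\ell=-\frac N2+4\pi\sigma R^2+2\pi K_\ell R\ln R+o(R\ln R),\tag{5}
$$

$$
K_\ell=\begin{cases}\dfrac F2-\dfrac{\ell^2}{2F-1},&0\le\ell<F,\\[2mm](\ell-F)^2,&\ell\ge F.\end{cases}
$$

*For $\ell=F$ the remainder is $O(R)$. The $\ell$-droplets, centered at the origin, satisfy*

$$
\frac1{2R\ln R}\int_{-R}^{R}dz\int_1^R\frac{dr}{r}\,(n_z-c_\ell)^2\to0,\qquad c_\ell=\min\Big\{1,\frac{2\ell}{2F-1}\Big\},\tag{6}
$$

*while $\langle f_z\rangle/N\to0$.*

The coefficient $K_\ell$ vanishes only at $\ell=F$. In particular,

$$
E_0-E_F=[\pi F+o(1)]\,R\ln R>0.\tag{7}
$$

Moreover, $E_\ell\ge E_{F+1}$ for $\ell>F$, because $(\ell-S_z)^2\ge(F+1-S_z)^2$. Hence, above some atom number, the vortex with $|\ell|=F$ is strictly lower than every other vorticity. The nonrotating torus is then no longer the ground state.

The reason can be seen from a fully polarized spinor with $n_z=c$. Its azimuthal kinetic energy per atom is $k(c)/(2r^2)$, where

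$$
k(c)=(\ell-Fc)^2+\frac F2(1-c^2).\tag{8}
$$

On $[-1,1]$ this function has the minimum $K_\ell$ at $c_\ell$. A uniform tilt, as in the variational state in the revised version of Ref. [4], creates magnetic charge and must therefore be small. But the flux carried along the axis can return through the outer part of the droplet. This creates no charge and costs only $O(R)$. Textures of this kind, ending at surface point singularities, are familiar from soft ferromagnets [8].

The local Barnett effect is thus of order one and independent of the interaction strengths, although the return flux hides it from the net moment. For $F=\ell=1$ the region around the axis is completely polarized along it. For $0<\ell<F$ the spin per atom there exceeds $\ell$, so the fluid counterrotates, with orbital angular momentum $-\ell/(2F-1)$ per atom.

We next drop axial symmetry and ask whether the droplet can lose its current by deforming. Let $\mathbf v=\operatorname{Im}\zeta^\dagger\nabla\zeta$ and $E_{\rm flow}=\frac12\int\rho v^2$.

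**Result 3.** *Consider any sequence of states with $N\to\infty$ and $E\le E_{\rm gs}+O(R)$. Then $\tau=\limsup E_{\rm tex}/R$ is finite. After translation and along a subsequence, $\psi(R\mathbf x)$ converges in $L^2$ to a fully polarized state of unit density on the unit ball $B$. The limit belongs to $H^1(B)$ and obeys*

$$
\int_B(1-|\mathbf x|^2)\,\mathbf n\cdot(\nabla\times\mathbf v)=\frac{4\pi F}{3}.\tag{9}
$$

*Furthermore,*

$$
\liminf\frac{E_{\rm flow}}R\ge\frac{10\pi^2F^3}{9(4\pi F+5\tau)}>0.\tag{10}
$$

Equation (9) is a Barnett relation with no adjustable parameter: spin and vorticity are aligned on average, by an amount fixed by $F$. Results 1 and 3 together show that large ground states circulate and are nonlinearly stable against arbitrary small three-dimensional disturbances.

Result 3 also covers the $F$-droplet after any disturbance of energy $O(R)$. Since energy is conserved, it applies to the evolved states at arbitrarily late times. The current therefore never disappears, even if energy is removed at fixed $N$.

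Finally, we consider the net moment, which drives the Larmor precession and the pair binding of Ref. [4].

**Result 4.** *Let $\ell\to\infty$, with $N/\ell$ bounded and at least $2N_*$. Each $\ell$-droplet is then a ring of bounded root-mean-square thickness, whose radius $R_1$ is of order $\ell$. Its net magnetization is positive:*

$$
\frac{\langle f_z\rangle}{N}\ge[1-o(1)]\,\frac{F^2(\varepsilon_{\rm dd}-1)}{18\,\varepsilon_{\rm dd}}\,\frac{\ell}{R_1^2}.\tag{11}
$$

These results do not conflict with the simulations of Ref. [4], where 15000 atoms at $\varepsilon_{\rm dd}=1.2$ correspond to $R\approx3$. We have not computed the atom number at which $E_0$ and $E_F$ cross. Since the gain (7) exceeds the competing terms only by a logarithm, it may lie well beyond present experiments.

Three further questions remain open. We have not shown that the ground state is axisymmetric, although if it is, it must be an $F$-droplet at large $N$. Orbital stability of the $\ell$-droplets is proved only within the class (3). Positivity of the unweighted moment $\langle f_z\rangle$ is proved only in the regime of Result 4.

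To summarize, flux closure forces a large spinor dipolar droplet to circulate in its ground state. The optimal axisymmetric vorticity equals the atomic spin, and the Barnett effect obeys the universal laws (6) and (9).

## Appendix

Constants $C$ and $c_0>0$ may change from line to line but never depend on $N$. Unlabeled norms are $L^2$ norms.

### Units and two elementary inequalities

We choose the units $\rho_0$, $e_0$, and $\xi$ of density, energy per atom, and length by

$$
\sqrt{\rho_0a_s^3}=\frac{5\sqrt\pi(\varepsilon_{\rm dd}-1)}{64\chi},\qquad e_0=\frac{\hbar^2}{M\xi^2}=\frac{g_s\rho_0(\varepsilon_{\rm dd}-1)}3 .
$$

The atom number is measured in units of $\rho_0\xi^3$. Equation (1) then reads

$$
E=\frac12\int\big[|\nabla\psi|^2-3\rho^2+2\rho^{5/2}+\lambda(\rho^2-|\mathbf m|^2)+3\lambda|Q\mathbf m|^2\big].\tag{S1}
$$

This is Eq. (2), because $w^2=\rho-3\rho^2+2\rho^{5/2}$. In particular, $E_{\rm kin}=\frac12\|\nabla\psi\|^2\le E+N/2$.

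For the states (3),

$$
|\nabla\zeta|^2=|\nabla\zeta_0|^2+\frac{\zeta^\dagger(\ell-S_z)^2\zeta}{r^2}.
$$

The cylindrical components of $\mathbf n$ are $\zeta_0^\dagger\mathbf S\zeta_0/F$. The azimuthal part of $\mathbf m$ is divergence-free and is annihilated by $Q$.

The first inequality holds for every unit spinor:

$$
\zeta^\dagger(\ell-S_z)^2\zeta\ge k(n_z)-C\sqrt{1-|\mathbf n|^2}.\tag{S2}
$$

To see this, quantize the spin along $\mathbf n$. The weight outside the top level is at most $F(1-|\mathbf n|)$. Thus $\zeta$ lies within $C\sqrt{1-|\mathbf n|}$ of a fully polarized spinor, for which the left side equals $k$.

The second follows from dilation. Let $E_{\min}$ denote $E_\ell(N)$ or $E_{\rm gs}(N)$, and let $\psi$ be in the corresponding class with $\|\psi\|^2=\alpha N$, $0<\alpha\le1$. Using $\psi(\alpha^{1/3}\mathbf x)$ as a trial state gives

$$
E[\psi]\ge\alpha E_{\min}+(1-\alpha^{2/3})E_{\rm kin}[\psi].\tag{S3}
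$$

### Existence, stability, and sign of the Barnett response

We prove Result 1. Fix a radial planar profile that equals 1 on a disk of radius $a-1$ and falls linearly to zero at radius $a$. For large $a$, the first three terms of Eq. (S1) give it a planar energy per atom of at most $-1/4$, since the bulk value is $-1/2$.

Center this profile at $(r,z)=(R_0,0)$ and polarize the spin along $\mathbf e_\phi$. By symmetry of the profile, this energy per atom is unchanged, and $N$ is proportional to $R_0$. The only additional energy is $\frac12(\ell^2+F/2)\int\rho/r^2$. It is at most $N/8$ when $R_0\ge a+2\sqrt{\ell^2+F/2}$, which proves the first claim.

Now suppose $E_{\min}<0$. A minimizing sequence $\psi_j$ is bounded in $H^1$, and $\int\rho_j^2$ stays away from zero. By Lions's nonvanishing lemma [9], some unit ball contains a mass bounded below. In the class (3), rotational symmetry keeps this ball within a bounded distance of the axis. After allowed translations, a subsequence therefore converges weakly and almost everywhere to some $\psi\ne0$.

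The Brezis-Lieb lemma [10] gives

$$
E[\psi_j]=E[\psi]+E[\psi_j-\psi]+o(1).
$$

The terms quadratic in $\mathbf m$ split in this way because $\mathbf m[\psi_j]-\mathbf m[\psi]-\mathbf m[\psi_j-\psi]\to0$ in $L^2$, while $\mathbf m[\psi_j-\psi]\to0$ weakly. Applying Eq. (S3) to both pieces forces $\|\psi\|^2=N$. The interaction energies then converge, and hence so does the kinetic energy. Thus $\psi_j\to\psi$ in $H^1$, and $\psi$ is a minimizer.

Since $E$ is invariant under rotations and phase changes, $\psi$ solves the full stationary equation

$$
\mu\psi=-\tfrac12\nabla^2\psi+\Big[-3\rho+\tfrac52\rho^{3/2}+\lambda\Big(\rho-\frac{\mathbf m\cdot\mathbf S}F\Big)+3\lambda\frac{Q\mathbf m\cdot\mathbf S}F\Big]\psi.\tag{S4}
$$

The nonlinearity is $H^1$-subcritical, and $Q$ is bounded on $L^p$ for $1<p<\infty$. The standard theory [11] gives a unique global flow that conserves $E$, $N$, and the class (3). If the minimizers were unstable, states sampled at a fixed distance from them along escaping trajectories would form, after normalization, a minimizing sequence. This contradicts the compactness just proved, which is the Cazenave-Lions argument [12].

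Let $\ell\ge1$. Every spin component other than $S_z=\ell$ is square integrable with weight $r^{-2}$. Hence $\int f_z/r^2$ is either finite or $+\infty$, and only the finite case needs proof.

Replace $\zeta_0$ by $e^{-i\pi S_y}\zeta_0$. This reverses $f_r$ and $f_z$, preserves $\|Q\mathbf m\|$, and changes the energy by exactly $2\ell\int f_z/r^2$. The integral is therefore nonnegative.

If it vanished, both states would be minimizers. Undoing the spin rotation and subtracting their stationary equations would give $2\ell r^{-2}S_z\psi=(\mu'-\mu)\psi$. All components with $S_z\ne0$ would then vanish, so that $\mathbf m=0$. Since $\lambda>3$, this implies $E>0$, a contradiction. Equation (4) follows.

### Trial state for a large droplet

We show that

$$
E_\ell\le-\frac N2+4\pi\sigma R^2+2\pi K_\ell R\ln R+CR.\tag{S5}
$$

Let $U'=-w(U)$ with $U(0)=1/2$. Then $1-U(s)\le Ce^{\sqrt3s}$ for $s<0$, and $U(s)\le Ce^{-s}$ for $s>0$. Take

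$$
u=\min(r,1)\,U(|\mathbf x|-R'),
$$

where normalization fixes $R'=R+O(1)$. Since $\int w(U)^2ds=\sigma$, and the tube $r<1$ contributes $O(R)$, we have $E_{\rm den}=4\pi\sigma R^2+O(R)$.

To construct the texture, put

$$
R_*=R-\ln R,\qquad b(z)=\frac{R_*^2-z^2}{2R_*},\qquad y=\frac{r^2}{b^2}.
$$

The spindle $|z|<R_*$, $r<b(z)$ lies inside the ball of radius $R_*$. In the spindle define

$$
p_z=(1-y)(1-3y),\qquad p_r=-2b'\,y^{3/2}(1-y),\qquad p_\phi=0,
$$

and set $\mathbf p=0$ elsewhere. This field is the curl of the Lipschitz field $\frac r2(1-y)_+^2\mathbf e_\phi$, so $Q\mathbf p=0$.

Because $|b'|\le1$,

$$
|\mathbf p|^2\le(1-y)^2\big[(1-3y)^2+4y^3\big]\le1-y.\tag{S6}
$$

Indeed, for $y\le\frac12$ the bracket equals $1-y(6-9y-4y^2)\le1$. For $y\ge\frac12$, its product with $1-y$ is at most $\frac{32}{81}+\frac{27}{64}<1$.

We choose

$$
\mathbf n=c_\ell\,\mathbf p+\sqrt{1-c_\ell^2|\mathbf p|^2}\;\mathbf e_\phi .
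$$

Its cylindrical components are Lipschitz functions of $r/b$ and $b'$. This holds even for $c_\ell=1$, since by Eq. (S6) the ratio $(1-|\mathbf p|^2)/y$ is a polynomial bounded below by 1. On the hemisphere $n_\phi\ge0$, a fully polarized spinor $\zeta_0$ can be chosen as a smooth function of these components. Hence $|\nabla\zeta_0|\le C/b$ in the spindle and $\nabla\zeta_0=0$ outside, which gives $\int\rho|\nabla\zeta_0|^2=O(R)$.

The magnetostatic term satisfies

$$
\|Q\mathbf m\|^2=c_\ell^2\|Q[(\rho-1)\mathbf p]\|^2\le\int_{\rm spindle}(1-\rho)^2=O(R),
$$

because $1-\rho\le CR^{-\sqrt3}$ in the part of the spindle with $r\ge1$.

The remaining energy is $\pi\int dz\int\rho\,k(n_z)\,dr/r$. For $|z|<R_*$ we have $k(n_z)\le K_\ell+C\min(1,y)$, so the inner integral is at most

$$
K_\ell\ln R+C\big[1+\ln(R/b)\big].
$$

The bracket integrates to $O(R)$. The heights $|z|>R_*$ contribute $O(\ln^2R)$. This proves Eq. (S5).

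### Surface energy and the interior of the droplet

No symmetry is assumed in this subsection. We use standard properties of the perimeter [13]. Define

$$
\Omega_t=\{u>t\},\qquad D(t)=\operatorname{Per}\Omega_t-(36\pi)^{1/3}|\Omega_t|^{2/3}\ge0,\qquad Y=\int_{u>1}w^2 .
$$

As in Modica's argument [14], the coarea formula gives

$$
E_{\rm den}\ge\int_0^1w(t)\operatorname{Per}\Omega_t\,dt+\frac Y2 .
$$

We also have

$$
(36\pi)^{1/3}|\Omega_t|^{2/3}\ge4\pi R^2-\frac3R\,(N-|\Omega_t|)_+,
$$

$$
N-|\Omega_t|\le\int_{u\le t}u^2+\int_{u>1}(u^2-1)\le\int_{u\le t}u^2+2\sqrt{NY}.
$$

The last step uses $u^2-1\le2w$ for $u>1$, and $|\{u>1\}|\le N$. For $u\le1$ we have $u^2\int_u^1w\,dt\le w(u)^2$. Integrating over $t$ therefore yields

$$
\Big(1+\frac6R\Big)E_{\rm den}\ge4\pi\sigma R^2+\int_0^1wD\,dt+\frac Y2-\frac{6\sigma}R\sqrt{NY}.\tag{S7}
$$

The last two terms sum to at least $-24\pi\sigma^2R$. Consequently, every state satisfies

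$$
E_{\rm den}\ge4\pi\sigma R^2-CR.\tag{S8}
$$

Together with Eq. (S5), this shows that both $E_F$ and $E_{\rm gs}$ equal $-N/2+4\pi\sigma R^2+O(R)$.

Now suppose that $E_{\rm den}\le4\pi\sigma R^2+CR\ln R$, and fix $0<\delta\le1/4$. By Eq. (S7), there is a level $t\in(1-2\delta,1-\delta)$ with $D=D(t)\le C_\delta R\ln R$. Write $\Omega=\Omega_t$. Since $(u-1_\Omega)^2\le C_\delta w^2$, we have $\|u-1_\Omega\|^2=O(R^2)$, and so $|\Omega|/N\to1$.

The quantitative isoperimetric inequality [15] states that some ball $B'$ of volume $|\Omega|$ satisfies

$$
\big(|\Omega\triangle B'|/|\Omega|\big)^2\le CD/|\Omega|^{2/3}.
$$

Thus, after a translation,

$$
|\Omega\triangle B_R|=o(R^3),\qquad\|u-1_{B_R}\|^2=o(R^3).\tag{S9}
$$

The second relation shows that one translation serves for all $\delta$. If $u$ is axisymmetric, the center lies within $o(R)$ of the axis and can be placed on it.

We next show that $\Omega$ has very little boundary in the interior:

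$$
\operatorname{Per}(\Omega;B_{(1-\delta)R})\le2D\le C_\delta R\ln R.\tag{S10}
$$

Let $h(s)=|B_s\setminus\Omega|$. For almost every $s$, the isoperimetric inequalities for $\Omega\cup B_s$ and $B_s\setminus\Omega$ give, respectively,

$$
\operatorname{Per}(\Omega;B_s)\le D+h'(s),\qquad h^{2/3}\le\operatorname{Per}(\Omega;B_s)+h'\le D+2h'.
$$

Suppose that $h'>D$ almost everywhere on $((1-\delta)R,R)$. Then $h>0$ and $(h^{1/3})'\ge1/9$ there, so $h(R)\ge(\delta R/9)^3$. This contradicts Eq. (S9). Hence $h'(s)\le D$ on a set of positive measure in that interval, and Eq. (S10) follows.

### Line energy and Barnett tilt

We complete the proof of Result 2. By Eqs. (S5) and (S8), an $\ell$-droplet satisfies Eqs. (S9) and (S10), and

$$
E_{\rm tex}\le2\pi K_\ell R\ln R+CR.\tag{S11}
$$

Put $r_0=\ln^2R$. For each height $|z|<(1-2\delta)R$, consider the annulus $r_0<r<\delta R$.

If this annulus meets both $\Omega$ and its complement in positive area, axial symmetry forces a boundary of length at least $2\pi r_0$ in that slice. By Eq. (S10), such heights have total measure $O(R\ln R/r_0)=o(R)$. By Eq. (S9), the heights at which the annulus misses $\Omega$ also have measure $o(R)$.

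Let $G$ be the union of the remaining annuli. Then $u>1-2\delta$ on $G$, and

$$
\int_Gr^{-2}=[1-2\delta+o(1)]\,4\pi R\ln R .
$$

Equation (S11) gives $\int_G(1-|\mathbf n|^2)/r^2\le CR\ln R/r_0^2=o(R)$. By the Cauchy-Schwarz inequality, the error term of Eq. (S2), integrated over $G$ with weight $r^{-2}$, is then $o(R\ln R)$.

On $[-1,1]$ the quadratic (8) obeys $k(c)\ge K_\ell+(F^2-F/2)(c-c_\ell)^2$. Therefore

$$
E_{\rm tex}\ge(1-2\delta)^3\,2\pi K_\ell R\ln R+\frac{(1-2\delta)^2}{2}\Big(F^2-\frac F2\Big)\int_G\frac{(n_z-c_\ell)^2}{r^2}-o(R\ln R).
$$

Let $R\to\infty$ and then $\delta\to0$. With Eq. (S8), this gives the lower bound in Eq. (5). With Eq. (S11), it gives Eq. (6), because $G$ omits only a fraction $2\delta+o(1)$ of the weight in that average.

Finally, take $\Phi=z\,\eta(\mathbf x/R)$, where $\eta$ is a smooth cutoff equal to 1 on the unit ball. Then

$$
\Big|\int\mathbf m\cdot\nabla\Phi\Big|\le\|Q\mathbf m\|\,\|\nabla\Phi\|=O(R^2\sqrt{\ln R}).
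$$

The mass outside $B_R$ is $o(N)$, so $\langle f_z\rangle=o(N)$.

### Sum rule and persistent circulation

We prove Result 3. The hypothesis and Eq. (S8) give $E_{\rm tex}=O(R)$, and Eqs. (S9) and (S10) apply. Rescale lengths by $R$. Then $u\to1_B$ in $L^2$, and $\limsup\|u\nabla\zeta\|^2\le2\tau$.

In $B_{1-\delta}$, the derivative of the bounded function $1_\Omega\zeta$ has two parts. The part $1_\Omega\nabla\zeta$ is bounded in $L^2$. The jump part has total variation $O(\ln R/R)$ by Eq. (S10). By compactness of functions of bounded variation, a subsequence converges almost everywhere to a unit spinor $\zeta_\infty$, and $1_\Omega\nabla\zeta\rightharpoonup\nabla\zeta_\infty$.

By Eq. (S9), $u\nabla\zeta-1_\Omega\nabla\zeta\to0$ in $L^1(B_{1-\delta})$. A diagonal choice with $\delta\to0$ therefore gives

$$
\zeta_\infty\in H^1(B),\qquad u\nabla\zeta\rightharpoonup\nabla\zeta_\infty,\qquad u\mathbf v\rightharpoonup\mathbf v_\infty\quad\text{in }L^2(B).\tag{S12}
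$$

The rescaled integrals of $\rho^2(1-|\mathbf n|^2)$ and $|Q\mathbf m|^2$ are $O(R^{-2})$. Dropping the subscript $\infty$, we conclude that

$$
|\mathbf n|=1,\qquad\int_B\mathbf n\cdot\nabla\Phi=0\quad\text{for all }\Phi\in H^1(B).\tag{S13}
$$

A fully polarized spinor satisfies $|\nabla\zeta|^2=v^2+\frac F2|\nabla\mathbf n|^2$ and the Mermin-Ho relation [16]

$$
(\nabla\times\mathbf v)_i=\frac F2\,\epsilon_{ijk}\,\mathbf n\cdot(\partial_j\mathbf n\times\partial_k\mathbf n).
$$

There is no singular contribution here. For a bounded $H^1$ spinor, mollification shows that $\nabla\times\mathbf v$ equals the integrable function $\operatorname{Im}(\nabla\zeta^\dagger\times\nabla\zeta)$.

Evaluating the relation at a point, in a frame with $\mathbf n=\mathbf e_z$, gives

$$
\mathbf n\cdot(\nabla\times\mathbf v)=\frac F2\big[(\nabla\cdot\mathbf n)^2-\partial_in_j\,\partial_jn_i\big].\tag{S14}
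$$

The bracket is the saddle-splay expression of liquid-crystal theory [17].

Let $W=1-|\mathbf x|^2$. Since $W\mathbf n\in H_0^1(B)$ and $\nabla\cdot\mathbf n=0$, we have $\int_B\partial_i(Wn_j)\,\partial_jn_i=0$. Hence

$$
-\int_BW\,\partial_in_j\,\partial_jn_i=-2\int_Bx_i\,n_j\partial_jn_i=2\int_B|\mathbf n|^2-2\int_B\mathbf n\cdot\nabla(\mathbf x\cdot\mathbf n)=\frac{8\pi}3,
$$

where the last step uses Eq. (S13). With Eq. (S14), this is the sum rule (9).

Integrating Eq. (9) by parts gives $4\pi F/3\le\|\mathbf v\|\,\|\nabla\times(W\mathbf n)\|$. Also,

$$
\|\nabla\times(W\mathbf n)\|^2\le\|\nabla(W\mathbf n)\|^2=\int_B\big(|\nabla W|^2+W^2|\nabla\mathbf n|^2\big)\le\frac{16\pi}5+\frac{4\tau}F .
$$

By Eq. (S12), $\liminf E_{\rm flow}/R\ge\frac12\|\mathbf v\|^2$ along the subsequence. The argument applies to every subsequence, which proves Eq. (10).

### Net magnetization at large vorticity

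We prove Result 4. Here $N$ is of order $\ell$, and all constants are independent of $\ell$. We bound $\int f_z/r^2$ from below and then remove the weight $r^{-2}$.

*Basic bounds.* Let $E_4$ and $E_5$ be the parts of Eq. (S1) that are quartic and quintic in $\psi$. Stationarity under norm-preserving dilations gives $2E_{\rm kin}+3E_4+\frac92E_5=0$, while $\mu N=E_{\rm kin}+2E_4+\frac52E_5$. Using $E_4\ge-\frac32\int\rho^2$ and Hölder's inequality, we find

$$
\mu\le\frac EN\le-\frac18,\qquad\int\rho^{5/2}\le\int\rho^2\le N .
$$

Since $\|\nabla\psi\|^2\le N$, we also have $I\equiv\int\rho/r^2\le N/(\ell-F)^2=O(1/\ell)$.

Compare the minimizer with the fully polarized state of the same density, with constant $\zeta_0$ and $\mathbf n=c\,\mathbf e_z+\sqrt{1-c^2}\,\mathbf e_\phi$. This gives

$$
P+\frac12\int\frac{\psi^\dagger S_z^2\psi}{r^2}-\ell\int\frac{f_z}{r^2}\le\frac{FI}4+\frac{F^2c^2I}2-\ell FcI+\frac32\lambda c^2N,\tag{S15}
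$$

where

$$
P=\frac12\int\big[\rho|\nabla\zeta_0|^2+\lambda\rho^2(1-|\mathbf n|^2)+3\lambda|Q\mathbf m|^2\big].
$$

Setting $c=0$ shows that $P=O(1)$.

*Concentration on one ring.* Define the scalar energy

$$
\mathcal E[u]=\frac12\int\Big(|\nabla u|^2+\frac{\ell^2\rho}{r^2}-3\rho^2+2\rho^{5/2}\Big).
$$

We have $E[\psi]\ge\mathcal E[u]-O(1)$. Trial states polarized along $\mathbf e_\phi$ give $E_\ell\le\inf\mathcal E+O(1)$. Thus $u$ minimizes $\mathcal E$ among axisymmetric profiles of mass $N$, up to an error $O(1)$.

Since $E\le-N/8$, we have $\int\rho^2\ge N/12$. The region $r<\delta\ell$ has mass at most $\delta^2\ell^2I\le2\delta^2N$. By Hölder's inequality, it carries less than half of $\int\rho^2$ for a small fixed $\delta$.

Tile the rest of the $(r,z)$ half-plane with unit squares. On each square apply the planar inequality $\int u^4\le C\int u^2\int(u^2+|\nabla u|^2)$, and sum with weight $r$. It follows that some square has $\int u^2\,dr\,dz\ge c_0$. Translate along the axis so that its center is $(R_1,0)$. Then $\delta\ell\le R_1\le CN$, and the corresponding ring holds a fixed fraction of the atoms.

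Let $d=\sqrt{(r-R_1)^2+z^2}$, and fix an integer $L\ge2$. One of the shells $j<d<j+1$ with $1\le j<L$ has $\int(\rho+\rho^2)\le CN/L$. Split $u$ across this shell into an inner part $u_1$ and an outer part $u_2$, using smooth cutoffs whose squares sum to 1. Then

$$
\mathcal E[u]\ge\mathcal E[u_1]+\mathcal E[u_2]-CN/L .
$$

Equation (S3) also holds for $\mathcal E$, with the centrifugal term included in the kinetic energy. For $u_1$ that term is at least $c_0N$. Applying Eq. (S3) to both parts gives

$$
\frac1N\int_{d>L}\rho\le\frac CL+o(1).\tag{S16}
$$

*Thickness of the ring.* For any state $\varphi$ of the form (3), bound one factor $|\varphi|^2$ by integrating its $r$ derivative, and the other by integrating its $z$ derivative. This gives

$$
\int|\varphi|^4\le C\|\varphi/r\|\,\|\varphi\|\,\|\nabla\varphi\|^2\le\frac C\ell\|\varphi\|_{H^1}^4 .\tag{S17}
$$

Test Eq. (S4) against $g^2\psi$, with $g=\min\{(d-L)_+,L'\}$. Dropping positive terms, we obtain

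$$
\frac12\|\nabla(g\psi)\|^2+\frac18\|g\psi\|^2\le\frac N2+\int_{d>L}Vg^2\rho,\qquad V=3\rho+3\lambda|Q\mathbf m| .
$$

Equation (S16), Hölder's inequality, and $P=O(1)$ give $\ell^{-1}\int_{d>L}V^2\le CL^{-1/3}+o(1)$. For a large fixed $L$, Eq. (S17) therefore lets us absorb the last term into the left side. Let $L'\to\infty$ and use $\|\varphi/r\|\le\|\nabla\varphi\|/(\ell-F)$. The result is

$$
\int\rho\,d^2\Big(1+\frac{R_1^2}{r^2}\Big)\le CN.\tag{S18}
$$

This bounds the thickness. Since

$$
\Big|1-\frac{R_1^2}{r^2}\Big|\le\frac{2d}{R_1}\Big(1+\frac{R_1^2}{r^2}\Big),\tag{S19}
$$

it also gives $I=[1+o(1)]N/R_1^2$.

*Smallness of the tilt.* Let $\eta$ be a cutoff equal to 1 for $d<L$ and 0 for $d>2L$, with $|\nabla\eta|\le C/L$. For small $\beta>0$ put

$$
\theta=\min(1,\rho/\beta^2),\qquad\Phi=z\,\eta\,\theta\,n_z .
$$

Then $\|\nabla\Phi\|^2\le C_{L,\beta}N$, so $|\int\mathbf m\cdot\nabla\Phi|\le\|Q\mathbf m\|\,\|\nabla\Phi\|=O(\sqrt N)$.

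Expanding $\int\mathbf m\cdot\nabla\Phi$ gives four terms:

- The derivative of $z$ gives $\int\eta\theta\rho\,n_z^2$.
- The derivative of $\eta$ gives at most $C\int_{d>L}\rho$ in absolute value.
- The derivative of $\theta$ gives at most $C_L\beta N$, because $\rho|\nabla\theta|\le2\beta|\nabla u|$.
- The derivative of $n_z$ gives at most $C_L\sqrt{NP}=O(\sqrt N)$.

In addition, $\int(1-\eta\theta)\rho\le\int_{d>L}\rho+C_L\beta^2N$. Taking $\ell\to\infty$, then $\beta\to0$, then $L\to\infty$, we obtain $\int\rho\,n_z^2=o(N)$.

Now split the following integral at $d=L$ and use Eqs. (S18) and (S19):

$$
\Big|\int f_z\Big(1-\frac{R_1^2}{r^2}\Big)\Big|\le\frac C{R_1}\Big(L\int\rho|n_z|+\frac NL\Big).
$$

Since $L$ is arbitrary,

$$
\langle f_z\rangle=R_1^2\int\frac{f_z}{r^2}+o(N/R_1).\tag{S20}
$$

*The lower bound.* Apply Eq. (S2), with $\ell$ replaced by 0, on the region $d<L$. There $\int\rho\sqrt{1-|\mathbf n|^2}\le C_L\sqrt{NP}=o(N)$. Letting $L\to\infty$ after $\ell\to\infty$ gives

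$$
\frac12\int\frac{\psi^\dagger S_z^2\psi}{r^2}\ge\frac{FI}4-o(1/\ell).
$$

Choose $c=\ell FI/(3\lambda N)=O(1/\ell)$ in Eq. (S15). Then

$$
\ell\int\frac{f_z}{r^2}\ge\frac{(\ell FI)^2}{6\lambda N}-o(1/\ell)=[1-o(1)]\,\frac{F^2\ell^2N}{6\lambda R_1^4}.
$$

Combining this with Eq. (S20) and the value of $\lambda$ proves Eq. (11).

## References

[1] D. S. Petrov, Phys. Rev. Lett. **115**, 155302 (2015).

[2] M. Schmitt, M. Wenzel, F. Böttcher, I. Ferrier-Barbut, and T. Pfau, Nature **539**, 259 (2016).

[3] S. Li and H. Saito, *Quantum droplets with magnetic vortices in spinor dipolar Bose-Einstein condensates*, arXiv:2402.18885.

[4] D. Yan, S. Li, and H. Saito, *Barnett effect in rotating spinor dipolar quantum droplets*, arXiv:2605.11670.

[5] Y. Kawaguchi, H. Saito, and M. Ueda, Phys. Rev. Lett. **97**, 130404 (2006).

[6] S. Banerjee and M. Widom, Braz. J. Phys. **31**, 360 (2001).

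[7] A. Triay, arXiv:1904.10672; Y. Luo and A. Stylianou, arXiv:1902.05591.

[8] A. S. Arrott, B. Heinrich, and A. Aharoni, IEEE Trans. Magn. **15**, 1228 (1979).

[9] P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire **1**, 223 (1984).

[10] H. Brezis and E. H. Lieb, Proc. Amer. Math. Soc. **88**, 486 (1983).

[11] T. Cazenave, *Semilinear Schrödinger Equations* (American Mathematical Society, 2003).

[12] T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).

[13] F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems* (Cambridge University Press, 2012).

[14] L. Modica, Arch. Ration. Mech. Anal. **98**, 123 (1987).

[15] N. Fusco, F. Maggi, and A. Pratelli, Ann. of Math. **168**, 941 (2008).

[16] N. D. Mermin and T.-L. Ho, Phys. Rev. Lett. **36**, 594 (1976); T.-L. Ho and V. B. Shenoy, Phys. Rev. Lett. **77**, 2595 (1996).

[17] R. D. Kamien, Rev. Mod. Phys. **74**, 953 (2002).
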